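# A short proof of global regularity for the 2D MHD equations with logarithmically weakened magnetic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Ye, Yuan and Zhao proved global regularity for the two-dimensional MHD equations with any positive power of the Laplacian as viscosity and a magnetic diffusion logarithmically weaker than the Laplacian. We give a short proof. After an $H^1$ estimate, we show that the Lipschitz norm $M$ of the solution satisfies $M\le C(\log M)^5M^{1/(1+2\alpha)}$, and is therefore bounded. The argument also bounds the $H^s$ norm uniformly in time.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$, and let $\mathcal L$ be the Fourier multiplier with symbol $m(\xi)=|\xi|^2/g(|\xi|)$. On $\mathbb R^2$ we consider

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\Lambda^{2\alpha}u+\nabla p=b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b+\mathcal Lb=b\cdot\nabla u,\\
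&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\tag{1}
$$

The function $g:[0,\infty)\to(0,\infty)$ is nondecreasing, is $C^2$ on $(0,\infty)$, and satisfies

$$
r|g'(r)|+r^2|g''(r)|\le Cg(r),\tag{G1}
$$

$$
g(r)\le C\log(e+r),\qquad \int_1^\infty\frac{dr}{r\,g(r)^2}=\infty.\tag{G2}
$$

**Theorem.** *Let $\alpha>0$ and $s\ge2$, and let $u_0,b_0\in H^s(\mathbb R^2)$ be divergence free. Then (1) has a unique global solution such that, for every $T>0$,*

$$
u,\,b\in L^\infty(0,T;H^s),\qquad \Lambda^\alpha u,\ \mathcal L^{1/2}b\in L^2(0,T;H^s).\tag{2}
$$

*Moreover, $\sup_{t\ge0}\|(u,b)(t)\|_{H^s}<\infty$.*

### Previous results

For $\mathcal L=-\Delta$, global regularity for arbitrarily small $\alpha>0$ is due to Fan, Malaikah, Monaquel, Nakamura and Zhou [8]. Yuan and Zhao [12] allowed a viscosity weaker than every power of $\Lambda$. Without viscosity, Cao, Wu and Yuan [4] and Jiu and Zhao [9] treated $\mathcal L=\Lambda^{2\beta}$ with $\beta>1$.

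For unbounded $g$, let $\ell_i(r)$ be the $i$-fold logarithm of $\sigma+r$, with $\sigma$ large. Zhao [13] treated $\alpha>1/4$ and $g\approx\ell_2\cdots\ell_k$. The best result I know is the main theorem of Deng, Ye, Yuan and Zhao [7, Theorem 1.1]. It gives existence and uniqueness in the class (2), for all $\alpha>0$ and $s\ge2$, under (G1) and

$$
g\le C(\ell_1\ell_2\cdots\ell_k)^{1/2}.
$$

This condition implies (G2), because $\ell_2\cdots\ell_k\le C\ell_1$ and $\ell_{k+1}'=1/((\sigma+r)\ell_1\cdots\ell_k)$. The theorem above therefore contains theirs in full.

### What is new

The contribution is the proof. The proof in [7], the only one I know, has five stages:

1. Four lemmas on the kernel of $e^{-t\mathcal L}$ and its fractional derivatives.
2. An $H^1$ bound, through a refined logarithmic Gronwall lemma.
3. A fractional Sobolev bound on the current $j=\operatorname{curl}b$, following [13].
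4. Coupled $L^q$ bounds on $\omega=\operatorname{curl}u$ and $\nabla j$, through fractional product rules, a Besov lower bound for the dissipation, and Besov interpolation.
5. An $H^s$ estimate.

Here the $H^1$ bound comes from maximizing a quadratic in $|\xi|$, and no intermediate regularity is proved. Instead, we measure everything against the Lipschitz norm $M$. All Sobolev norms are polynomial in $M$, so only about $\log M$ dyadic frequencies matter, and each borderline estimate loses only a power of $\log M$. The force in the vorticity equation thus has size $M$ up to logarithms. At a maximum of the vorticity, the dissipation is at least $c\|\omega\|_\infty^{1+2\alpha}$, and this gain of a power absorbs all the logarithms.

Beyond textbook facts, we quote only the Kato–Ponce commutator inequality, which [7] also uses. No lemma of [7] or [13] is used. The more general hypothesis (G2) and the time-independent $H^s$ bound require no extra work.

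The individual tools are classical. Splitting frequencies at a threshold set by the solution follows Tao [11]. The two inequalities in (10) are versions of those of Brezis–Gallouet [3] and Beale–Kato–Majda [2]. Step 3 adapts the standard frequency-localized heat estimate [1, Lemma 2.4]. Step 4 is the nonlinear maximum principle of Córdoba–Córdoba [6] and Constantin–Vicol [5].

**Notation.** We write $z=(u,b)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\mathbb R^2)}$. We set $\|f\|_{H^r}=\|J^rf\|_2$, where $J=(1-\Delta)^{1/2}$. The Fourier transform is unitary, and $a(D)$ is the multiplier with symbol $a$.

## 2. Standard preliminaries

Put $E_r=\|\Lambda^\alpha u\|_{H^r}^2+\|\mathcal L^{1/2}b\|_{H^r}^2$. Smooth solutions satisfy the energy identity

$$
\|z(t)\|_2^2+2\int_0^tE_0\,dt'=\|z(0)\|_2^2.\tag{3}
$$

The Kato–Ponce inequality [10] states that, for $r>0$,

$$
\|J^r(fh)-fJ^rh\|_2\le C_r\big(\|\nabla f\|_\infty\|h\|_{H^{r-1}}+\|f\|_{H^r}\|h\|_\infty\big).
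$$

Apply $J^r$ to (1) and pair with $J^rz$. Since $u$ and $b$ are divergence free, only commutators remain from the nonlinear terms. Hence $\frac{d}{dt}\|z\|_{H^r}^2+2E_r\le C_r\|\nabla z\|_\infty\|z\|_{H^r}^2$.

Let $\gamma=\min(\alpha,\frac12)$. By (G2), $c\|z\|_{H^{r+\gamma}}^2\le E_r+\|z\|_{H^r}^2$, and so

$$
\frac{d}{dt}\|z\|_{H^r}^2+E_r+c\|z\|_{H^{r+\gamma}}^2\le C_r(1+\|\nabla z\|_\infty)\|z\|_{H^r}^2.\tag{4}
$$

The local theory is routine. We include it in order to cover the endpoint $s=2$.

**Lemma 1.** *There is a unique maximal solution on an interval $[0,T^*)$ satisfying (2) for all $T<T^*$. It belongs to $C^1((0,T^*);H^r)$ for every $r$. If $\|z\|_{H^2}$ is bounded on $[0,T^*)$, then $T^*=\infty$.*

*Proof.* Apply the Leray projection and the Fourier cutoff to $|\xi|\le n$ to the data and the nonlinear terms. The resulting ODEs in $L^2$ have smooth solutions, which satisfy (3) and (4) and are therefore global.

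Since $\|\nabla z\|_\infty\le C\|z\|_{H^{2+\gamma}}$, inequality (4) and Young's inequality give, for $y=\|z\|_{H^2}^2$,

$$
y'+\tfrac c2\|z\|_{H^{2+\gamma}}^2\le C(y+y^2).
$$

Thus $\int_0^\tau\|\nabla z\|_\infty\,dt$ is bounded uniformly in $n$, for some $\tau>0$ depending only on an upper bound for $\|z(0)\|_{H^2}$. Gronwall's inequality in (4) then bounds the norms in (2) on $[0,\tau]$, whatever the value of $s\ge2$. The Aubin–Lions lemma gives a solution in the limit $n\to\infty$.

Every solution in the class (2) lies in $L^2(0,T;H^{2+\gamma})$, so $\nabla z\in L^1(0,T;L^\infty)$. Uniqueness follows from the difference estimate $\frac{d}{dt}\|z-\tilde z\|_2^2\le C\|\nabla z\|_\infty\|z-\tilde z\|_2^2$.

Because $\tau$ depends only on the $H^2$ norm, the solution continues, and keeps any higher Sobolev regularity it has, as long as that norm stays bounded. Finally, if $z(t_0)\in H^r$ with $r\ge2$, then $z(t)\in H^{r+\gamma}$ for almost every $t\in(t_0,T^*)$. Restarting repeatedly shows that $z$ is locally bounded on $(0,T^*)$ in every $H^r$. The equations then give the regularity in time. ∎

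We now move the time origin slightly forward, so that

$$
z\in C^1([0,T^*);H^r)\quad\text{for every }r.
$$

Lemma 1 covers the discarded initial interval. To prove the theorem, it remains to bound $\|z\|_{H^s}$ on $[0,T^*)$. From here on, constants, including those implicit in $\lesssim$, may depend on $\alpha$, $g$, the Sobolev index and the new initial data. They never depend on time.

## 3. The $H^1$ bound

**Lemma 2.** $\|z(t)\|_{H^1}\lesssim1$ *on* $[0,T^*)$.

*Proof.* Let $Y=1+\|\nabla z\|_2^2$. Apply $\partial_i$ to (1), pair with $\partial_iz$, and sum over $i$. The nonlinear terms containing second derivatives cancel, as in (3). The term cubic in $A=\nabla u$ is $\operatorname{tr}(A^2A^{\mathsf T})$. It vanishes, because the square of a traceless $2\times2$ matrix is a multiple of the identity. By the embedding $\dot H^{1/2}\subset L^4$, the remaining terms are at most

$$
C\|\nabla u\|_2\|\nabla b\|_4^2\le C_1\sqrt Y\int|\xi|^3|\hat b|^2\,d\xi.
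$$

Dropping the viscous term, we obtain

$$
\tfrac12Y'\le\int\Big[C_1\sqrt Y\,g(|\xi|)\,|\xi|-|\xi|^2\Big]\,m(\xi)|\hat b|^2\,d\xi.
$$

Since $g(r)\lesssim\sqrt{1+r}$, the bracket can be positive only where $|\xi|\le C_2Y$. There it is at most $\frac14C_1^2Yg(C_2Y)^2$, by the monotonicity of $g$ and the inequality $ar-r^2\le a^2/4$. Hence

$$
Y'\lesssim Y\,g(C_2Y)^2\,\|\mathcal L^{1/2}b\|_2^2.
$$

Separating variables and using (3) gives

$$
\int_{Y(0)}^{Y(t)}\frac{dy}{y\,g(C_2y)^2}\le C\|z(0)\|_2^2.
$$

By (G2), $Y$ is bounded. Together with (3), this proves the lemma. ∎

## 4. Proof of the theorem

Fix $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on $|\xi|\le1$. Then $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$ is supported in $\frac12\le|\xi|\le2$. The operators $P_0=\chi(D)$ and $P_k=\varphi(2^{-k}D)$, $k\ge1$, sum to the identity. We use two elementary bounds:

$$
\|P_kf\|_\infty\lesssim2^{k(1-r)}\|f\|_{H^r}\qquad(k\ge0,\ r\in\mathbb R),\tag{5}
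$$

$$
\|a(2^{-k}D)f\|_\infty\lesssim\|\check a\|_1\|f\|_\infty\lesssim\|a\|_{H^2}\|f\|_\infty.\tag{6}
$$

The first is Cauchy–Schwarz in $\xi$. The second is Young's inequality followed by Cauchy–Schwarz in $x$, since $(1+|x|^2)^{-1}\in L^2(\mathbb R^2)$.

Fix $T<T^*$ and define the finite quantities

$$
\|f\|_*=\sup_{[0,T]\times\mathbb R^2}|f|,\qquad M=2+\|\nabla z\|_*,\qquad L=\Big\lceil\tfrac2\gamma\log_2M\Big\rceil.
$$

We will bound $M$ independently of $T$.

### Step 1. Sobolev norms are polynomial in $M$

Let $r>0$ and $y=\|z\|_{H^r}^2$. Interpolation and (3) give

$$
y^{1+\gamma/r}\le\|z\|_2^{2\gamma/r}\|z\|_{H^{r+\gamma}}^2\lesssim\|z\|_{H^{r+\gamma}}^2.
$$

So (4) implies $y'\le y\,(CM-cy^{\gamma/r})$ on $[0,T]$. Thus $y$ decreases whenever it exceeds $(CM/c)^{r/\gamma}$, and

$$
\sup_{[0,T]}\|z\|_{H^r}\lesssim M^{r/(2\gamma)}.\tag{7}
$$

In particular,

$$
\sup_{[0,T]}\|z\|_{H^4}\lesssim2^L.\tag{8}
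$$

### Step 2. Only $L$ dyadic frequencies matter

Let $w$ be $\omega$ or any component of $z$, $\nabla z$ or $\nabla^2z$. By (5) with $r=-2$ and (3), we have $\|P_0w\|_*\lesssim1$. By (5) with $r=2$ and (8), we have $\|P_kw\|_*\lesssim2^{L-k}$. Summing the latter over $k>L$ gives

$$
\|w\|_*\lesssim1+\sum_{k=1}^L\|P_kw\|_*.\tag{9}
$$

Lemma 2 and (5) give $\|P_kz\|_*\lesssim1$. For $k\ge1$, the Biot–Savart law and (6), with $a(\xi)=\varphi(\xi)\,\xi\otimes\xi^\perp/|\xi|^2$, give $\|P_k\nabla u\|_*\lesssim\|\omega\|_*$. Therefore

$$
\|z\|_*\lesssim L,\qquad\|\nabla u\|_*\lesssim1+L\|\omega\|_*.\tag{10}
$$

### Step 3. The diffusion gains two derivatives at the cost of $L^2$

Let $w$ be as in Step 2. We claim that

$$
\partial_tw+\mathcal Lw=\sum_{i,l}\partial_i\partial_lF_{il}\quad\Longrightarrow\quad\|w\|_*\lesssim1+L^2\|F\|_*.\tag{11}
$$

Fix $k\ge1$ and put $\mu(\xi)=m(2^k\xi)$. On the support of $\varphi$, conditions (G1) and (G2) give, uniformly in $k$,

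$$
|\nabla\mu|+|\nabla^2\mu|\lesssim\mu,\qquad\mu\gtrsim4^k/k.\tag{12}
$$

On that set, $e^{-t\mu}$ and its $\xi$-derivatives of order at most two are therefore bounded by

$$
C(1+t\mu)^2e^{-t\mu}\lesssim e^{-ct4^k/k}.
$$

Applying (6) with $a(\xi)=\xi_i\xi_l\varphi(\xi)e^{-t\mu(\xi)}$ yields

$$
\|P_ke^{-t\mathcal L}\partial_i\partial_lf\|_\infty\lesssim4^ke^{-ct4^k/k}\|f\|_\infty.
$$

The factor $4^ke^{-ct4^k/k}$ has integral $k/c$ over $t>0$. For the initial data we use (5) and the fact that $e^{-t\mathcal L}$ is a contraction on $H^2$. Duhamel's formula then gives

$$
\|P_kw\|_*\lesssim2^{-k}\|w(0)\|_{H^2}+k\|F\|_*.
$$

Inserting this in (9) proves (11).

Now write the magnetic equation as

$$
\partial_tb+\mathcal Lb=\sum_l\partial_lG_l,\qquad G_l=b_lu-u_lb.
$$

By (10), $\|G\|_*\lesssim L^2$ and $\|\nabla G\|_*\lesssim LM$. Applying (11) to the first and to the second spatial derivatives of this equation, we get

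$$
\|\nabla b\|_*\lesssim L^4,\qquad\|\nabla^2b\|_*\lesssim L^3M.\tag{13}
$$

### Step 4. The vorticity is sublinear in $M$

We show that

$$
\Omega:=\|\omega\|_*\lesssim L^4M^{1/(1+2\alpha)}.\tag{14}
$$

*Case $\alpha\ge1$.* The symbol $\mu(\xi)=|2^k\xi|^{2\alpha}$ also satisfies (12), so (11) holds with $\Lambda^{2\alpha}$ in place of $\mathcal L$. Since

$$
\partial_t\omega+\Lambda^{2\alpha}\omega=\sum_l\operatorname{curl}\partial_l(b_lb-u_lu),
$$

(10) and (11) give $\Omega\lesssim L^4$.

*Case $0<\alpha<1$.* We use the vorticity equation in the form

$$
\partial_t\omega+u\cdot\nabla\omega+\Lambda^{2\alpha}\omega=f,\qquad f=b\cdot\nabla j.
$$

By (10) and (13), $\|f\|_*\lesssim L^4M$.

Since $\omega\in C([0,T];H^2)$, it tends to zero as $|x|\to\infty$, uniformly in $t\in[0,T]$. So $|\omega|$ attains the value $\Omega$ at some point $(t_0,x_0)$. If $t_0=0$ or $\Omega=0$, then $\Omega\lesssim1$ and (14) holds. Otherwise, after changing the signs of $\omega$ and $f$ if necessary, we have $\omega(t_0,x_0)=\Omega>0$. At this point $\partial_t\omega\ge0$ and $\nabla\omega=0$, so

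$$
\Lambda^{2\alpha}\omega(t_0,x_0)\le\|f\|_*\lesssim L^4M.\tag{15}
$$

By Lemma 2 and Chebyshev's inequality, the set $\{x:\omega(t_0,x)>\Omega/2\}$ has area at most $C\Omega^{-2}$. Put $\rho=C_3/\Omega$, with $C_3$ a sufficiently large constant. Then $\omega(t_0,\cdot)\le\Omega/2$ on at least half of the disc $|x-x_0|<\rho$. In the singular integral formula for $\Lambda^{2\alpha}$, the integrand is nonnegative everywhere, because $\Omega$ is the maximum. Keeping only this part of the disc, we find

$$
\Lambda^{2\alpha}\omega(t_0,x_0)=c_\alpha\int_{\mathbb R^2}\frac{\Omega-\omega(t_0,x)}{|x-x_0|^{2+2\alpha}}\,dx\ \ge\ c_\alpha\,\frac{\Omega/2}{\rho^{2+2\alpha}}\cdot\frac{\pi\rho^2}{2}\ \gtrsim\ \Omega^{1+2\alpha}.
$$

With (15), this gives $\Omega^{1+2\alpha}\lesssim L^4M$, and (14) follows.

### Conclusion

Combining (10), (13) and (14), we obtain

$$
M\lesssim L^4+L\Omega\lesssim(\log M)^5\,M^{1/(1+2\alpha)}.
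$$

Since $\alpha>0$ and $M$ is finite, $M$ is bounded by a constant independent of $T<T^*$. By (7) with $r=s$, the norm $\|z\|_{H^s}$ is bounded on $[0,T^*)$. Lemma 1 now gives $T^*=\infty$, together with (2) and uniqueness. The $H^s$ bound therefore holds uniformly for all $t\ge0$. ∎
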